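\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\rr}{\mathrm r}
\newcommand{\de}{\partial}

\begin{document}
\title{Entanglement growth of a Fermi gas during a free expansion in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a zero-temperature gas of free fermions released from a hard-wall container of linear size $L$. In one dimension, quantum fluctuating hydrodynamics predicts an entanglement growth $\frac14\log t$. We prove a formula for the leading large-$L$ behaviour in every dimension $d$. It holds for general containers and subsystems, at times of order $L$, and for all R\'enyi indices. The entropy scales as $L^{d-1}\log L$, with a coefficient that is a sum of three explicit surface integrals. Two come from the Fermi surface and from the wall. The third comes from pairs of momenta exchanged by specular reflection, and it produces a logarithmically enhanced mutual information between distant regions. For $d=1$ each term contributes $\frac1{12}$, which proves the coefficient $\frac14$ for the continuum gas.
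\end{abstract}

\section{Introduction}

The growth of entanglement is one of the basic probes of a quantum system out of equilibrium. In one dimension it is typically linear in time after a global quench and logarithmic after a local one \cite{CC05,CC07}. The release of a Fermi sea from a box belongs to the logarithmic class, but its prefactor is anomalous. Scopa, Krajenbrink, Calabrese and Dubail \cite{SKCD} derived its entanglement profile from quantum fluctuating hydrodynamics \cite{RCDD} and found $S_1\sim\frac14\log t$ at the position of the removed wall.

Their derivation replaces the wall by a smooth potential and assumes a conformal field theory along the Fermi contour. It is therefore not a proof, and it is tied to one dimension. In higher dimensions the natural guide is Widom's formula \cite{GK,Sob13,LSS}, which expresses the equilibrium entropy as an integral over the places where the boundary of the subsystem meets the boundary of the occupied region of phase space. For the expansion this rule gives $\frac16$ in place of $\frac14$, so something is missing from it.

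In this work we identify the missing term and prove the resulting formula in every dimension. Three projections describe the problem: onto the container, onto the Fermi ball, and onto the states that will be found in the subsystem at the time of observation. Each of their three pairs obeys Widom's formula. We show that the entropy is made of one contribution from each pair. The main step is a reflection law for the Dirichlet Fermi sea, which we prove without constructing reflected waves. As a result the container may have edges and corners, and its billiard flow is arbitrary.

\paragraph{Outline.} Section~\ref{sec:setup} defines the model, reviews earlier work and states the result. Section~\ref{sec:phase} describes the initial state in phase space and proves the reflection law. Section~\ref{sec:ent} computes the entropy and treats some examples. Section~\ref{sec:concl} concludes. Two technical lemmas are proved in the appendices.

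\section{Setup and main result}\label{sec:setup}

\subsection{The model: free expansion from a hard-wall container}

We consider spinless fermions in $\R^d$, $d\ge1$, with $\hbar=m=k_F=1$. The gas starts in its ground state in the container $L\Omega$. The walls are removed at time zero, and the region $LA$ is observed at time $Lt$. The sets $\Omega,A$ and the number $t>0$ are fixed, and $L\to\infty$. We assume the following.
\begin{itemize}
\item $\Omega$ is a bounded open set with Lipschitz, piecewise $C^1$ boundary.
\item Near $\{y:\operatorname{dist}(y,\Omega)\le t\}$, the set $A$ coincides with a bounded open set with Lipschitz, piecewise $C^3$ boundary.
\item If $d=1$, then $|x-y|\ne t$ for all $x\in\de\Omega$ and $y\in\de A$.
\end{itemize}
Piecewise smoothness is meant as in \cite{Sob15}. Boxes and smooth domains are allowed, and $A$ may be a half-space.

We measure lengths in units of $L$ and put $h=1/L$, $p=-ih\nabla$ and $H_0=p^2$. Let $H=-h^2\Delta$ be the Dirichlet operator on $L^2(\Omega)$, and let $J:L^2(\Omega)\to L^2(\R^d)$ be the extension by zero. The initial state and the subsystem correspond to the projections
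\begin{equation}
P=J\Pi J^*,\quad \Pi=1(H\le1),\qquad
Q=e^{itH_0/2h}\,1_A(x)\,e^{-itH_0/2h}=1_A(x+tp).
\end{equation}
The R\'enyi entropies are functions of the overlap matrix $M=PQP$ \cite{CMV,NV}:
\begin{equation}
S_\alpha=\tr s_\alpha(M),\qquad
s_\alpha(\lambda)=\frac{\log[\lambda^\alpha+(1-\lambda)^\alpha]}{1-\alpha}.
\end{equation}
The limit $\alpha\to1$ is the von Neumann entropy $S_1$.

\subsection{Previous results in the literature}

For $d=1$ the expansion was studied in \cite{Vic,AHM,GE}, where the $\frac14\log t$ law was found numerically. Ref.~\cite{SKCD} gives a profile for the half-filled lattice gas, including an additive constant, up to the time at which the disturbance reaches the fixed wall. When position and time are both of order $L$, its leading term is $\frac14\log L$ inside the light cone and $\frac16\log L$ in the undisturbed gas. The same hydrodynamic method has since been applied to symmetry-resolved entropies \cite{SH}, to the Joule expansion \cite{ASW} and to stochastic dynamics \cite{RACA}.

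For $d\ge2$, Nespolo and Vicari \cite{NV} studied the release from a box when the particle number is sent to infinity first. They found an entropy of order $t^{1-d}\log(1/t)$. In that limit the Fermi surface plays no role.

On the rigorous side, the equilibrium formula is due to Landau and Widom \cite{LW} for $d=1$, and to Sobolev \cite{Sob13,Sob15} and Leschke, Sobolev and Spitzer \cite{LSS} in general. It has been extended to ground states in confining potentials by Deleporte and Lambert \cite{DL}, for the variance, and by Ma and Zheng \cite{MZ}, for the entropies. We know of no published proof of the $\frac14$ law, and of no formula for $d\ge2$ at times of order $L$.

\subsection{Main result of this paper}

Let $\mathbb S$ be the unit sphere, and let $n$ and $n_A$ be the outer normals of $\Omega$ and $A$. For $x\in\de\Omega$, the reflection of a momentum $p$ is $p^\rr=p-2(p\cdot n)n$. Define the Fermi, wall and reflection terms
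\begin{align}
\cW_F&=\int_{\de A}dy\int_{\mathbb S}dp\;|p\cdot n_A(y)|\;1_\Omega(y-tp),\\
\cW_W&=t^{1-d}\int_{\de\Omega}dx\int_{\de A}dy\;|n(x)\cdot n_A(y)|\;1(|x-y|<t),\\
\cW_R&=\int_{\de\Omega}dx\int_{\mathbb S}dp\;|p\cdot n(x)|\;1_A(x+tp)\,[1-1_A(x+tp^\rr)].
\end{align}
The measures are surface measures, which are counting measures if $d=1$. We write $\cW=\cW_F+\cW_W+\cW_R$ and
\begin{equation}
\tau=\Big(\frac L{2\pi}\Big)^{d-1}\log L,\qquad
I(f)=\frac1{4\pi^2}\int_0^1\frac{f(\lambda)}{\lambda(1-\lambda)}\,d\lambda .
\end{equation}

\begin{theorem}\label{thm}
Let $f$ be continuous on $[0,1]$, with $|f(\lambda)|\le C[\lambda(1-\lambda)]^\kappa$ for some $\kappa>0$. Then $\tr f(M)=I(f)\,\cW\,\tau+o(\tau)$ as $L\to\infty$. In particular, for every $\alpha>0$,
\begin{equation}\label{main}
S_\alpha=\frac{1+\alpha}{24\alpha}\,(\cW_F+\cW_W+\cW_R)\Big(\frac L{2\pi}\Big)^{d-1}\log L+o(L^{d-1}\log L).
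\end{equation}
\end{theorem}

The value $I(s_\alpha)=(1+\alpha)/24\alpha$ is computed in \cite{LSS}. The choice $f=\lambda(1-\lambda)$ shows that the particle number in $A$ has variance $\cW\tau/4\pi^2+o(\tau)$. More generally, the theorem says that the entanglement energies $\log[(1-\lambda)/\lambda]$ have the flat asymptotic density $\cW\tau/4\pi^2$.

In the geometry of \cite{SKCD} one wall stays in place. This case is covered as well, including the times after the disturbance has reached that wall.

\begin{corollary}\label{cor}
Let the gas initially fill $(0,L)$ and expand on the half-line $(0,\infty)$. The entropy of $(\xi L,\infty)$ at time $Lt$ is
\begin{equation}
S_\alpha=\frac{1+\alpha}{24\alpha}\,w\log L+o(\log L),\qquad
w=\begin{cases}2,&0<\xi<|1-t|,\\ 3,&|1-t|<\xi<1+t,\\ 0,&\xi>1+t.\end{cases}
\end{equation}
\end{corollary}

For $\alpha=1$ and $t<1$ these are the coefficients $\frac16$ and $\frac14$ of \cite{SKCD}. The corollary also applies to hard-core bosons, which have the same entropies for this bipartition. We stress that our results concern the continuum gas and the leading order. They do not treat the lattice model or the additive constant of \cite{SKCD}.

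\section{Phase-space description of the initial state}\label{sec:phase}

\subsection{Three projections and Widom's formula}

Fix a sequence $h\to0$ and let $\Lim$ be the limit along a non-principal ultrafilter on it. The values we find do not depend on these choices, so they are ordinary limits. Let $\|\cdot\|_q$ be the Schatten quasi-norm. For $q\le1$, the quantity $\|\cdot\|_q^q$ is subadditive.

We denote by $\cL$ the set of uniformly bounded families of operators $Y$ with $\|Y\|_q^q=O(\tau)$ for every $q>0$. We write $Y\equiv Y'$ if $\Lim\tau^{-1}\|Y-Y'\|_2^2=0$. Both notions are stable under adjoints and under multiplication by bounded families. H\"older's inequality $\|Y\|_1\le\|Y\|_{1/2}^{1/3}\|Y\|_2^{2/3}$ gives
\begin{equation}\label{holder}
Y\in\cL,\quad Y\equiv0\quad\Longrightarrow\quad\Lim\tau^{-1}\|Y\|_1=0 .
\end{equation}

For a symbol $a\in\cS=\mathbb C+C_c^\infty(\R^{2d})$, let $\hat a$ be its Weyl quantization. By the standard calculus \cite{Zw}, $\Lim\|\hat a\|\le\sup|a|$, and $\hat a\hat b-\widehat{ab}$ is $O(h)$ in norm and is $\equiv0$. The same holds for $\phi(x)\beta(p)-\widehat{\phi\beta}$ when $\phi,\beta\in C_c^\infty(\R^d)$.

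We use the following known facts. Let $G=1_\Lambda(x)$ and $G'=1_\Gamma(p)$, with $\Lambda$ and $\Gamma$ bounded and Lipschitz, $\Lambda$ piecewise $C^1$ and $\Gamma$ piecewise $C^3$.
\begin{itemize}
\item[(W1)] $[G,G']\in\cL$ \cite[Sec.~4]{Sob14}.
\item[(W2)] The operators $\hat a$, $\phi(x)$ and $\beta(p)$ commute with $G$ and $G'$ modulo $\equiv$. If $a\in C_c^\infty$ and $\supp a$ avoids $\de\Lambda\times\R^d$, then $\hat aG\equiv\widehat{a1_\Lambda}$, and similarly for $G'$ \cite{Sob14}, \cite[Sec.~3]{Sob15}.
\item[(W3)] If $f$ is a polynomial with $f(0)=f(1)=0$ and $a\in\cS$, then
\[
\Lim\tau^{-1}\tr\hat a f(GG'G)=I(f)\int_{\de\Lambda}\int_{\de\Gamma}a\,|n_\Lambda\cdot n_\Gamma|\,dp\,dx .
\]
\end{itemize}
For $d\ge2$, (W3) is Theorems 2.2 and 4.1 of \cite{Sob15}, combined with the localization lemma of its Section~3. For $d=1$, (W2) and \eqref{holder} reduce it to two intervals and concentrate the functional on the four corners. Parity and complex conjugation permute these corners, so (W3) follows from \cite{LW}.

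Until Section~\ref{sec:entropies} we take $A$ bounded. Put $E=1_\Omega(x)$, $F=1(H_0\le1)$ and $y=x+tp$. The variables $(x,p)$, $(x,y/t)$ and $(-p,y)$ are all canonical; the second choice underlies the calculations of \cite{Vic,NV}. Weyl quantization is covariant under linear canonical maps, so (W1)--(W3) apply to the three pairs $(E,F)$, $(E,Q)$ and $(F,Q)$. The corresponding measures in (W3) are
\begin{align*}
d\sigma&=|p\cdot n|\,dx\,dp&&\text{on }\Sigma=\{x\in\de\Omega,\ |p|=1\},\\
d\nu_W&=t^{1-d}|n\cdot n_A|\,dx\,dy&&\text{on }\Sigma_W=\{x\in\de\Omega,\ y\in\de A\},\\
d\nu_F&=|p\cdot n_A|\,dy\,dp&&\text{on }\Sigma_F=\{y\in\de A,\ |p|=1\}.
\end{align*}
For $z=(x,p)\in\Sigma$ we put $z^\rr=(x,p^\rr)$. A point of $\de\Omega$ is called regular if $\de\Omega$ is $C^1$ near it.

\subsection{Estimates at the wall}

For $u\in\operatorname{Dom}H$ and $\varphi\in L^2(\de\Omega)$, put $Tu=h^{3/2}\de_nu$ and $\gamma^*\varphi=h^{1/2}\varphi\,\delta_{\de\Omega}$. Green's formula reads
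\begin{equation}\label{green}
H_0J-JH=\gamma^*T .
\end{equation}
We also need the Rellich identity, which is valid on Lipschitz domains \cite{Nec,MS}. Let $X$ be a real $C_c^\infty$ vector field and $V=\frac12(X\cdot p+p\cdot X)$. For $u,v\in\operatorname{Dom}H$ and real $e$,
\begin{equation}\label{rellich}
\langle Tv,(X\cdot n)Tu\rangle=i\langle Vv,(H-e)u\rangle-i\langle(H-e)v,Vu\rangle+h\,\mathsf b_X(v,u),
\end{equation}
where $|\mathsf b_X(v,u)|\le C_X\|(H+1)^{1/2}v\|\,\|(H+1)^{1/2}u\|$. This is the divergence theorem for the field $(X\cdot\nabla u)\nabla\bar v+(X\cdot\nabla\bar v)\nabla u-(\nabla\bar v\cdot\nabla u)X$.

\begin{lemma}\label{lem1}
The following hold for $h\le\epsilon\le1$ and $0<q\le1$.
\begin{itemize}
\item[(a)] $\|T(H-1\mp i\epsilon)^{-1}\|\le C\epsilon^{-1/2}$, and the same is true for the exterior of $\Omega$. A normalized eigenfunction $u$ of energy at most $2$ satisfies $\|Tu\|^2\le Ch$.
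\item[(b)] $\|m(p)\gamma^*\phi\|_2^2=(2\pi)^{-d}h^{1-d}\|m\|_{L^2}^2\int_{\de\Omega}|\phi|^2$. If $m$ is supported in $p^2\le2$, then $\|m(p)\gamma^*\|_q^q\le C_qh^{1-d}\|m\|_{L^2}^q$. Also, $\|1(|H_0-1|\le h)J\|_q^q\le C_qh^{1-d}$.
\item[(c)] $g(H_0)J\equiv Jg(H)$ for every $g\in C_c^\infty(\R)$.
\item[(d)] $H$ has at most $C\epsilon h^{-d}$ eigenvalues in $[1-\epsilon,1+\epsilon]$.
\end{itemize}
\end{lemma}

Fix a real $\theta\in C_c^\infty(-1,2)$ with $\theta=1$ on $[0,\frac32]$. Part (c) gives $\theta(H_0)P\equiv P$, and hence $[\theta(H_0),P]\equiv0$.

\begin{lemma}\label{lem2}
The operator $D_0=P-FE$ belongs to $\cL$. There is a constant $C$ such that, for all $\phi,\beta\in C_c^\infty(\R^d)$ with $\beta$ supported in $p^2<2$,
\begin{equation}\label{marg}
\Lim\tau^{-1}\|\beta(p)\phi(x)D_0\|_2^2\le C\int_{\de\Omega}|\phi|^2\int_{\mathbb S}|\beta|^2 .
\end{equation}
\end{lemma}

The two lemmas are proved in Appendices~\ref{appA} and \ref{appB}.

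\subsection{The reflection law}

The self-adjoint operator $D=P-EFE=ED_0\in\cL$ measures how the Dirichlet Fermi sea differs from a piece cut out of the infinite one. We now show that, at order $\tau$, it only connects a point of $\Sigma$ to its mirror image.

\begin{proposition}\label{prop}
There is a constant $C$ such that, for all $a,c\in\cS$,
\[
\Lim\tau^{-1}\|\hat aD\hat c\|_2^2\le C\int_\Sigma|a(z)|^2\,|c(z^\rr)|^2\,dx\,dp .
\]
\end{proposition}

\begin{proof}
We use a two-sided version of a semiclassical defect measure; see \cite{GL} for such measures in billiards. Complete $\cL$ to a Hilbert space with the scalar product $\Lim\tau^{-1}\tr Y^*Y'$. Left and right multiplication by $\hat a$ extend to two commuting representations of the continuous functions on $\R^{2d}\cup\{\infty\}$. The spectral theorem gives a finite positive measure $\rho(dz,dz')$ with
\begin{align*}
\Lim\tau^{-1}\|\hat aD\hat c\|_2^2&=\int|a(z)|^2|c(z')|^2\,d\rho,\\
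\Lim\tau^{-1}\|[\hat a,D]\|_2^2&=\int|a(z)-a(z')|^2\,d\rho .
\end{align*}
It suffices to show that the marginals of $\rho$ are bounded by $C\,dx\,dp$ on $\Sigma$, and that $z'=z^\rr$ almost everywhere.

\emph{Step 1: the marginals.} They coincide because $D=D^*$. If $\phi=1$ on $\Omega$, then $\theta(H_0)\phi D_0\equiv D_0$, by Lemma~\ref{lem1}(c) and (W2). Since $\hat aD\equiv E\hat aD_0$, the marginals live on a compact subset of $\{p^2<2\}$. By \eqref{marg} they are carried by $\Sigma$ and bounded by $C\,dx\,dp$.

\emph{Step 2: position and tangential momentum are conserved.} Let $u$ be a normalized eigenfunction of energy $e=1-\epsilon$, with $\epsilon\ge h$. Lemma~\ref{lem1}(a) implies $\|T(H-e)^{-1}(1-\Pi)\|\le C\epsilon^{-1/2}$. Apply \eqref{rellich} to $v=(H-e)^{-1}(1-\Pi)w$, with $w$ arbitrary. This gives
\begin{equation}\label{Vu}
\|(1-\Pi)Vu\|\le C\eta\,(h/\epsilon)^{1/2}+C_V\,h/\epsilon,\qquad\eta=\sup_{\de\Omega}|X\cdot n| ,
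\end{equation}
with $C$ independent of $X$. The same bound holds with $\eta=0$ when $V=\phi(x)$ is a real test function, because $(H-e)\phi u=[H,\phi]u=O(h)$.

Square \eqref{Vu} and sum over the eigenfunctions, using Lemma~\ref{lem1}(d) in dyadic windows. The eigenfunctions with $0\le\epsilon<h$ contribute $O(h^{1-d})$. We obtain
\[
\|(1-P)VP\|_2^2\le C\eta^2\tau+O(h^{1-d}).
\]
Let $a$ be $\theta(p^2)X(x)\cdot p$ in the first case and $\theta(p^2)\phi(x)$ in the second. Then $\hat a\equiv\theta(H_0)V$. Since $VP$ is uniformly bounded, $(1-P)\hat aP\equiv\theta(H_0)(1-P)VP$. Moreover $[\hat a,D]\equiv[\hat a,P]$ by (W2). Therefore
\begin{align*}
&\int|\phi(x)-\phi(x')|^2\,d\rho=0,\\
&\int|X(x)\cdot p-X(x')\cdot p'|^2\,d\rho\le C\sup_{\de\Omega}|X\cdot n|^2 .
\end{align*}
By uniform approximation, the second bound holds for all continuous $X$. Choose tangent fields supported on the regular part of $\de\Omega$. It follows that, almost everywhere, $x'=x$ and $p'-p$ is parallel to $n(x)$. As $|p|=|p'|=1$, either $z'=z^\rr$ or $z'=z$.

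\emph{Step 3: the diagonal has no mass.} By Step 1, it is enough to consider $z_0=(x_0,p_0)\in\Sigma$ with $x_0$ regular and $p_0\cdot n_0\ne0$, where $n_0=n(x_0)$. Let $B=\phi(x)\beta(p)$, with $\phi$ and $\beta$ supported close to $x_0$ and $p_0$. We show that $BDB^*\equiv0$. The reason is causality: a wave emitted outwards from the wall does not enter $\Omega$.

We first express $D$ through resolvents. Let $H'$ be the direct sum of the interior and exterior Dirichlet operators. Put
\[
s(e)=-\frac1\pi\int_h^1\operatorname{Re}\frac{d\epsilon}{e-1-i\epsilon},\qquad D'=s(H')-s(H_0).
\]
The function $s$ is uniformly bounded, and $1(e\le1)-s(e)=s_0(e)+s_{\rm rem}(e)$ with
\[
s_0(e)=\tfrac12-\tfrac1\pi\arctan(e-1),\qquad|s_{\rm rem}(e)|\le\min\big(1,h/|e-1|\big).
\]
Let $g=\theta\,(s_0+s_{\rm rem})$. By Lemma~\ref{lem1}(c) and (W2),
\[
\theta(H_0)(D-ED'E)\equiv Jg(H)J^*-Eg(H_0)E .
\]
The terms with $\theta s_0$ cancel, by Lemma~\ref{lem1}(c). Those with $\theta s_{\rm rem}$ have squared Hilbert--Schmidt norm $O(h^{1-d})$, by Lemma~\ref{lem1}(d) and by direct integration. Since $B=B\theta(H_0)$, we get $BDB^*\equiv EBD'B^*E$.

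Let $T'$ be the sum of the interior and exterior operators $T$. By \eqref{green}, $D'=N_++N_-$ with $N_-=N_+^*$ and
\[
N_\pm=-\frac1{2\pi}\int_h^1(H_0-\zeta)^{-1}\gamma^*T'(H'-\zeta)^{-1}\,d\epsilon,\qquad\zeta=1\pm i\epsilon .
\]
From now on $\pm$ is the sign of $p_0\cdot n_0$. Since $EBD'B^*E$ is the sum of $EBN_\pm B^*E$ and its adjoint, it suffices to prove $EBN_\pm\equiv0$.

The operator $\beta(p)(H_0-\zeta)^{-1}$ has the kernel $h^{-d}k((x-x')/h)$, where
\[
k(w)=\frac{\pm i}{(2\pi)^d}\int_0^\infty d\ell\;e^{\pm i\ell-\epsilon\ell}\int\beta(p)\,e^{i(p\cdot w\mp\ell p^2)}\,dp .
\]
Hence
\[
\|EB(H_0-\zeta)^{-1}\gamma^*\|_2^2=h^{1-d}\int_{\de\Omega}dx'\int|k(w)|^2\,|(\phi1_\Omega)(x'+hw)|^2\,dw .
\]
Choose $\delta>0$ with $\pm p\cdot n_0\ge2\delta|p|$ on $\supp\beta$. Since $x_0$ is regular, there is $r>0$ such that $(x-x')\cdot n_0\le\delta|x-x'|$ for all $x\in\Omega$ and $x'\in\de\Omega$ within distance $2r$ of $x_0$. Take $\phi$ supported within distance $r$ of $x_0$.

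If $|x'-x_0|\le2r$, then $w$ and $\pm p$ lie in closed cones that meet only at the origin. Thus $|w\mp2\ell p|\ge c(|w|+\ell)$, and integration by parts in $p$ gives $|k(w)|\le C(1+|w|)^{-d-1}$, uniformly in $\epsilon$. If $|x'-x_0|>2r$, then $|w|\ge r/h$, and by Plancherel's theorem
\[
\int_{|w|\ge r/h}|k|^2\le Ch^2\int\Big|\nabla_p\frac{\beta(p)}{p^2-\zeta}\Big|^2dp\le Ch^2\epsilon^{-3}.
\]
Together with Lemma~\ref{lem1}(a), these bounds give
\[
\|EBN_\pm\|_2\le Ch^{(1-d)/2}\int_h^1(1+h\epsilon^{-3/2})\,\epsilon^{-1/2}\,d\epsilon=O(h^{(1-d)/2}).
\]
So $EBN_\pm\equiv0$, and $\rho$ vanishes near $(z_0,z_0)$.
\end{proof}

\section{Entanglement entropy during the expansion}\label{sec:ent}

\subsection{Localization in phase space}

Let $f$ be a polynomial with $f(0)=f(1)=0$. By (W1) and Lemma~\ref{lem2},
\begin{equation}\label{comm}
[P,Q]=[E,Q]FE+E[F,Q]E+EF[E,Q]+[D,Q]\in\cL .
\end{equation}
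Since $M(1-M)=PQ(1-P)QP$, also $f(M)\in\cL$. The formula
\[
\mu(a)=\Lim\tau^{-1}\tr\hat af(M)
\]
therefore defines a finite measure on $\R^{2d}\cup\{\infty\}$. Our aim is to compute $\mu(1)$.

Because $|f|\le C\lambda(1-\lambda)$, we have $|\mu(|a|^2)|\le C\Lim\tau^{-1}\|\hat a[P,Q]\|_2^2$. Insert \eqref{comm} and commute $\hat a$ through $E$, $F$ and $Q$. By (W2), and (W3) with the polynomial $\lambda(1-\lambda)$,
\[
\Lim\tau^{-1}\|\hat a[E,Q]\|_2^2=\frac1{2\pi^2}\int|a|^2d\nu_W ,
\]
and likewise for $(F,Q)$. Proposition~\ref{prop} controls $\hat aD$. Thus, for all $a\in\cS$,
\begin{equation}\label{dom}
|\mu(|a|^2)|\le C\Lim\tau^{-1}\|\hat a[P,Q]\|_2^2\le C'\int|a|^2\,\big(d\nu_W+d\nu_F+dx\,dp|_\Sigma\big).
\end{equation}
In particular $\mu$ is absolutely continuous with respect to the measure on the right.

Any two of $\Sigma,\Sigma_W,\Sigma_F$ intersect in the same set $\{x\in\de\Omega,\ y\in\de A,\ |x-y|=t\}$. For $d=1$ this set is empty by assumption. For $d\ge2$ it is null for all three measures. Indeed, two distinct spheres of radius $t$ meet in a set of zero area, so a surface of finite area shares positive area with at most countably many of them. Apply this to $\de A$, with centres on $\de\Omega$, and to $\de\Omega$, with centres on $\de A$.

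Call $(x,p)\in\Sigma$ \emph{good} if $x$ is regular, $p\cdot n\ne0$, and neither $x+tp$ nor $x+tp^\rr$ lies on $\de A$. The other points of $\Sigma$ form a null set for $\mu$ and for $\sigma$. It remains to compute $\mu$ away from $\Sigma$ and near the good points.

\subsection{The wall and Fermi terms}

Let $a\in C_c^\infty$ be supported away from $\Sigma$. Then $\hat aD\equiv0$, so $\hat aP\equiv\hat aEFE$.

If $a$ is supported in $|p|<1$, this gives $\hat aP\equiv\hat aE$. Commuting $\hat a$ through $E$ and $Q$ one factor at a time, we get $\hat af(M)\equiv\hat af(EQE)$. If $a$ is supported over $\Omega$, we get $\hat af(M)\equiv\hat af(FQF)$ in the same way. If $a$ is supported in $|p|>1$, or over the exterior of $\overline\Omega$, then $\hat af(M)\equiv0$.

These four open sets cover the complement of $\Sigma$. By \eqref{holder} and (W3),
\begin{equation}\label{two}
\mu(\R^{2d}\setminus\Sigma)=I(f)\,\big[\nu_W(|p|<1)+\nu_F(x\in\Omega)\big]=I(f)\,(\cW_W+\cW_F).
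\end{equation}

\subsection{The reflection term}\label{sec:refl}

Let $K$ be a compact set that meets $\Sigma$ only over regular points, with $z^\rr\in K$ whenever $z\in K\cap\Sigma$. We say that a bounded family $Y$ is \emph{carried by} $K$ if $Y\hat c\equiv0$ for every $c\in\cS$ that vanishes near $K$.

If $Y$ is carried by $K$, so are $YE$, $YF$, $YQ$ and $Y\hat b$, by (W2). So is $YD$. To see this, given $c$, choose $b_0=1$ near $K$ with support so close to $K$ that $b_0(z)c(z^\rr)=0$ on $\Sigma$. Then $YD\hat c\equiv Y\hat b_0D\hat c\equiv0$ by Proposition~\ref{prop}. It follows that $YP$ is carried by $K$.

Let $z_0=(x_0,p_0)$ be good, and put $\chi=1_A(x_0+tp_0)$ and $\chi^\rr=1_A(x_0+tp_0^\rr)$. Take real $a,b\in C_c^\infty$ supported so close to $z_0$ that $b(z)b(z^\rr)=0$ on $\Sigma$, with $b=1$ near $\supp a$. Let $K$ be the union of $\supp a$ and the reflection of $\Sigma\cap\supp a$. We may assume that $b=0$ near the second piece, and that $1_A(y)$ is constant near each piece. Then, for $Y$ carried by $K$,
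\begin{equation}\label{rules}
YQ\equiv Y\big[\chi\hat b+\chi^\rr(1-\hat b)\big],\qquad Y\hat b^2\equiv Y\hat b .
\end{equation}
These rules apply when $Y$ is $\hat a$ followed by any product of $P$, $Q$ and $\hat b$. Also $\hat bP\hat b\equiv\hat bEFE\hat b$, by Proposition~\ref{prop}. There are three cases.

If $\chi=\chi^\rr$, then $\hat af(M)\equiv f(\chi)\hat aP=0$, and $\mu$ vanishes near $z_0$.

If $(\chi,\chi^\rr)=(1,0)$, then for $j\ge1$
\begin{equation}\label{shift}
\hat aM^j\hat a\equiv\hat aP(\hat bP)^j\hat a\equiv\hat a(\hat bP\hat b)^{j+1}\hat a\equiv\hat a(EFE)^{j+1}\hat a .
\end{equation}
So $\hat af(M)\hat a\equiv\hat a\,EFE\,f(EFE)\,\hat a$. By \eqref{holder} and (W3), $\mu=I(\lambda f(\lambda))\,\sigma$ near $z_0$.

If $(\chi,\chi^\rr)=(0,1)$, then \eqref{shift} holds with $P-M$ in place of $M$. Near $z_0$ we therefore have $\mu=I(\lambda f(1-\lambda))\,\sigma=I((1-\lambda)f(\lambda))\,\sigma$.

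Reflection preserves $\sigma$ and exchanges the last two cases. Each of them thus occupies a set of $\sigma$-measure $\cW_R$, and
\begin{equation}\label{three}
\mu(\Sigma)=\big[I(\lambda f)+I((1-\lambda)f)\big]\,\cW_R=I(f)\,\cW_R .
\end{equation}
Equations \eqref{two} and \eqref{three} prove Theorem~\ref{thm} for polynomial $f$ and bounded $A$.

\subsection{From polynomials to entropies}\label{sec:entropies}

For general $A$, let $A'$ be the bounded set in our assumptions and $Q'$ its projection. Choose smooth cutoffs $\phi=1$ on $\Omega$ and $g=1$ on $[0,1]$, supported very close to these sets. Then
\[
P=g(H_0)\phi P+(1-g(H_0))P .
\]
The last term equals $(1-g(H_0))D_0$, so it lies in $\cL$, and it is $\equiv0$ by Lemma~\ref{lem1}(c). By non-stationary phase, $\|(Q-Q')g(H_0)\phi\|=O(h^\infty)$, while $P$ has rank $O(h^{-d})$. Hence $(Q-Q')P$ lies in $\cL$ and is $\equiv0$. It follows that $[P,Q]\in\cL$, and by \eqref{holder} the asymptotics for polynomials is the same for $A$ and $A'$.

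Now let $f$ be as in Theorem~\ref{thm}, with $\kappa\le1$. We argue as in \cite{LSS}. Given $\delta>0$, cut $f$ off near the endpoints and approximate the result, divided by $\lambda(1-\lambda)$, uniformly by polynomials. This yields a polynomial $f_1$ with $|f-f_1|\le\delta\,[\lambda(1-\lambda)]^{\kappa/2}$. Then $|I(f)-I(f_1)|\le C\delta$ and
\[
|\tr f(M)-\tr f_1(M)|\le\delta\,\|[P,Q]\|_\kappa^\kappa\le C\delta\tau .
\]
Letting $\delta\to0$ completes the proof of Theorem~\ref{thm}.\qed

\subsection{The profile in one dimension}

We prove Corollary~\ref{cor}. The half-line problem is the odd sector of the problem with $\Omega=(-1,1)$ and $A=\{|y|>\xi\}$. If $\Theta$ is the parity operator, the trace we need is $\frac12\tr f(M)-\frac12\tr f(M)\Theta$. By Section~\ref{sec:entropies} we may take $f$ polynomial and replace $A$ by a bounded symmetric set.

The second trace is $o(\tau)$. Indeed, $\Sigma\cup\Sigma_W\cup\Sigma_F$ is now a finite set that does not contain the origin. Write $1=\sum_ia_i^2$, with $a_0$ vanishing near this set and each other $a_i$ supported close to one of its points $z$. By \eqref{dom}, $\hat a_0f(M)\equiv0$. For $i\ge1$, the operator $\hat a_if(M)$ is carried by a small neighbourhood of $z$, or of $\{z,z^\rr\}$ if $z\in\Sigma$. This neighbourhood is away from $-z$, so $\hat a_if(M)\Theta\hat a_i\equiv0$. The claim follows from \eqref{holder}.

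It remains to count:
\begin{align*}
\tfrac12\cW_F&=1(|\xi-t|<1)+1(\xi+t<1),\\
\tfrac12\cW_W&=1(|\xi-1|<t)+1(\xi+1<t),\\
\tfrac12\cW_R&=1(|1-t|<\xi<1+t).
\end{align*}
The sum of the three lines is $w$.\qed

For $|1-t|<\xi<1+t$ each line equals one, so the coefficient of $S_1$ is $\frac14=\frac1{12}+\frac1{12}+\frac1{12}$.

\subsection{Growth of the entanglement in higher dimensions}

\paragraph{Early times.} Let $A=\Omega$ have a $C^3$ boundary. As $t\to0$, each of $\cW_F,\cW_W,\cW_R$ tends to $\omega_{d-1}|\de\Omega|$, where $\omega_{d-1}$ is the volume of the unit ball of $\R^{d-1}$. The same region inside an infinite Fermi sea has the coefficient $2\omega_{d-1}|\de\Omega|$. The ratio $\frac14:\frac16=\frac32$ of one dimension therefore holds in every dimension.

\paragraph{A spherical container.} Let $d=3$ and let $A=\Omega$ be the unit ball. Then $\cW_F=\cW_R=4\pi^2(1-t^2/4)_+$ and $\cW_W=8\pi^2t^{-2}\int_{c_0}^1|c|\,dc$, with $c_0=\max(-1,1-t^2/2)$. Hence
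\begin{equation}
\lim_{L\to\infty}\frac{12\,S_1}{L^2\log L}=
\begin{cases}
3-3t^2/4,&0<t\le\sqrt2,\\
1-t^2/4+2/t^2,&\sqrt2\le t\le2,\\
2/t^2,&t\ge2 .
\end{cases}
\end{equation}
At late times only the wall term survives. Its decay as $t^{1-d}$ matches the power law found in \cite{NV}.

\paragraph{Distant regions.} Let $A_1$ and $A_2$ be bounded regions as in Section~\ref{sec:setup}, with disjoint closures. The terms $\cW_F$ and $\cW_W$ are additive, so the mutual information isolates the reflection term:
\begin{equation}
S_1(A_1)+S_1(A_2)-S_1(A_1\cup A_2)=\frac\tau6\int_\Sigma1_{A_1}(x+tp)\,1_{A_2}(x+tp^\rr)\,d\sigma+o(\tau).
\end{equation}
In the equilibrium Fermi sea this quantity is $o(\tau)$. After the release it is of order $L^{d-1}\log L$ whenever the two regions receive the two members of a set of reflected pairs of positive measure.

\section{Summary and conclusion}\label{sec:concl}

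We have proved formula \eqref{main} for the leading entanglement entropy of a Fermi gas released from a hard-wall container in any dimension. It adds to Widom's geometric count a third term, which records the correlations between incoming and reflected waves at the Fermi energy. In one dimension this term accounts for the difference between $\frac16$ and the coefficient $\frac14$ of \cite{SKCD}.

Several questions remain open. We have not determined the correction of order $L^{d-1}$, and our estimates are not claimed to be uniform as $t\to0$. On a lattice in $d\ge2$, a wall that is not aligned with the axes can scatter into several outgoing waves, and the reflection term should change accordingly. The interacting gas is beyond the present method.

\appendix
\section{Proof of Lemma~\ref{lem1}}\label{appA}

(a) This use of the Rellich identity follows \cite{HT,BH}. A Lipschitz domain admits a smooth field $X$ with $X\cdot n\ge1$. Equation \eqref{rellich} then gives
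\[
\|Tu\|^2\le C\,\|(H-e)u\|\,\|(H+1)^{1/2}u\|+Ch\,\|(H+1)^{1/2}u\|^2 .
\]
For an eigenfunction of energy $e\le2$, the right side is at most $Ch$. For $e=1$ and $u=(H-1\mp i\epsilon)^{-1}w$, it is at most $C(\epsilon^{-1}+h\epsilon^{-2})\|w\|^2$. The exterior is treated in the same way, with $-X$.

(b) The Hilbert--Schmidt identity is Plancherel's theorem. For the quasi-norm, divide $\de\Omega$ into $O(h^{1-d})$ pieces of diameter at most $h$, and rescale each piece to unit size. On one piece the operator is unitarily equivalent to the kernel $(2\pi)^{-d/2}m(p)e^{-ip\cdot w}$, with $w$ on a bounded surface of bounded area. The Taylor series of the exponential writes it as a sum of rank-one operators of norm at most $C^{|j|+1}\|m\|_{L^2}/j!$, $j\in\mathbb N^d$. Subadditivity of $\|\cdot\|_q^q$ gives the bound. The last estimate follows in the same way, after dividing the shell $|p^2-1|\le h$ into $O(h^{1-d})$ pieces of diameter $h$.

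(c) The kernel $k(x,x')$ of $e^{-H_0}J-Je^{-H}$ satisfies $0\le k\le Ch^{-d}$. Its integral over $x$ is the probability that Brownian motion started at $x'$ leaves $\Omega$ within time $h^2$. This probability is at most $C\exp[-c\operatorname{dist}(x',\de\Omega)^2/h^2]$, so $\|e^{-H_0}J-Je^{-H}\|_2^2=O(h^{1-d})$. Now $g(e)$ is a Lipschitz function of $e^{-e}$. For each eigenfunction $u$ of energy $e$,
\[
\|(g(H_0)-g(e))Ju\|\le C\,\|(e^{-H_0}-e^{-e})Ju\| .
\]
Summing the squares proves (c).

(d) Let $\Pi_\epsilon$ be the spectral projection of the window and $N$ its rank. We split $N=\|J\Pi_\epsilon\|_2^2$ into three momentum regions.

The region $|p^2-1|\le2\epsilon$ contributes at most $C\epsilon h^{-d}$. The region $p^2>4$ contributes at most $N/2$, since each eigenfunction has mean kinetic energy at most $2$.

Let $F'$ project on the remaining momenta. There $|p^2-e|\ge\frac12|p^2-1|$ for every energy $e$ in the window, and $(H_0-e)Ju=\gamma^*Tu$ by \eqref{green}. By (a) and (b), this region contributes at most
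\[
4\,\|F'(H_0-1)^{-1}\gamma^*\|_2^2\,\|T\Pi_\epsilon\|^2\le Ch^{1-d}\epsilon^{-1}\cdot\epsilon .
\]
Hence $N\le C\epsilon h^{-d}+Ch^{1-d}+N/2$.\qed

\section{Proof of Lemma~\ref{lem2}}\label{appB}

Put $\Pi^+=\Pi$ and $\Pi^-=1-\Pi$, so that $D_0=[(1-F)J\Pi^+-FJ\Pi^-]J^*$. For each dyadic number $\epsilon=2^{-j}\in[h,1]$, let
\[
F_\epsilon^\pm=1\big(\epsilon/2<\pm(H_0-1)\le\epsilon\big),\qquad Z=\beta F_\epsilon^\pm\phi J\Pi^\pm .
\]
We estimate $Z$ from a Sylvester equation with separated spectra, a standard source of singular-value bounds \cite{BT}. Put $e=1\pm\frac34\epsilon$ and $R=(H-e)^{-1}\Pi^\pm$. Equation \eqref{green} gives
\begin{equation}\label{syl}
Z=(H_0-e)F_\epsilon^\pm\,Z\,R-\beta F_\epsilon^\pm\big(\gamma^*\phi T+[H_0,\phi]J\big)R .
\end{equation}
Here $\|(H_0-e)F^\pm_\epsilon\|\le\epsilon/4$ and $\|R\|\le4/(3\epsilon)$. Iterating \eqref{syl} gives a geometric series of ratio $\frac13$, so every quasi-norm of $Z$ is bounded by a constant times that of the last term. Also $\|TR\|\le C\epsilon^{-1/2}$, by Lemma~\ref{lem1}(a).

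\emph{Membership in $\cL$.} Take $\phi=\beta=1$. Lemma~\ref{lem1}(b) gives $\|Z\|_q^q\le C_qh^{1-d}$. There are $O(\log L)$ shells, and the innermost shell is covered by the last bound in Lemma~\ref{lem1}(b). Therefore
\begin{equation}\label{low}
FJ\Pi^-\in\cL,\qquad 1(1<H_0\le2)J\Pi^+\in\cL .
\end{equation}
It remains to treat $Z_\infty=1(H_0>2)J\Pi$. Let $G=J^*1(H_0\le2)J$ and $Y=Z_\infty^*Z_\infty=\Pi(1-G)\Pi$. We have $G-G^2\in\cL$ by (W1), and $\Pi^-G\Pi^+\in\cL$ by \eqref{low}. Thus
\[
Y-Y^2=\Pi(G-G^2)\Pi+\Pi G\Pi^-G\Pi\in\cL .
\]
States in the range of $\Pi$ have mean kinetic energy at most $1$, so $0\le Y\le\frac12$. Hence $Y\le2(Y-Y^2)$, which gives $Y\in\cL$ and $Z_\infty\in\cL$.

\emph{The bound \eqref{marg}.} Since $[\phi,F]\equiv0$, the operator $\beta\phi D_0J$ is $\equiv$ to a signed sum of the operators $Z$, the innermost shell being negligible. These operators have orthogonal ranges. A direct computation gives $\|F_\epsilon^\pm[H_0,\phi]\|_2^2\le C_\phi\,\epsilon h^{2-d}$. By \eqref{syl} and Lemma~\ref{lem1}(b),
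\[
\|Z\|_2^2\le Ch^{1-d}\int_{\de\Omega}|\phi|^2\cdot\frac1\epsilon\int_{|p^2-1|\le\epsilon}|\beta|^2\,dp+C_{\phi,\beta}\,h^{1-d}\,\frac h\epsilon .
\]
The last terms sum to $O(h^{1-d})$. As $\epsilon\to0$, the average $\epsilon^{-1}\int_{|p^2-1|\le\epsilon}|\beta|^2$ tends to $\int_{\mathbb S}|\beta|^2$. Summing over the shells and dividing by $\tau$ gives \eqref{marg}.\qed

\end{document}
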